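\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Propagation speed in a strip bounded by a road:\\
a short proof with real exponentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tellini's theorem on the Fisher--KPP road-field system
in a strip with one hostile side. The theorem states that an asymptotic speed of
propagation exists, and describes its dependence on the diffusion on the road and
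on the width of the strip. The lower bound for the speed comes from a combination
of three real exponential solutions of the linearized system, and the convergence
behind the front from two barriers given by an ordinary differential equation. All
the values of the parameters are treated at once. We also show that the relative
difference between the speeds in the half-plane and in the strip of width $L$ is
at most $d\pi^2/(f'(0)L^2)$.
\end{abstract}

\section{Introduction}\label{sec1}

Berestycki, Roquejoffre and Rossi \cite{BRR} described the effect of a line of
fast transport on a biological invasion through the system
\begin{equation}\label{half}
\begin{cases}
u_t-Du_{xx}=\nu v(x,L,t)-\mu u & x\in\R,\ t>0,\\
v_t-d\Delta v=f(v) & x\in\R,\ y<L,\ t>0,\\
dv_y(x,L,t)=\mu u-\nu v(x,L,t) & x\in\R,\ t>0.
\end{cases}
\end{equation}
Here $u(x,t)$ is the density on the \emph{road} $y=L$ and $v(x,y,t)$ the density
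in the \emph{field} below it. The diffusivities $D,d$ and the exchange rates
$\mu,\nu$ are positive, and $f\in C^1([0,+\infty))$ satisfies
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad 0<f(s)<f'(0)s\ \text{ in }(0,1),\qquad f<0\ \text{ in }(1,+\infty).
\end{equation}
They proved that compactly supported data spread along the road at a speed
$c^*_\infty$, which does not depend on $L$. It equals $2\sqrt{df'(0)}$ for
$D\le 2d$ and is larger for $D>2d$.

Tellini \cite{T} took as field the strip $\Omega=\R\times(0,L)$, with a hostile
lower side:
\begin{equation}\label{strip}
\begin{cases}
u_t-Du_{xx}=\nu v(x,L,t)-\mu u & x\in\R,\ t>0,\\
v_t-d\Delta v=f(v) & (x,y)\in\Omega,\ t>0,\\
dv_y(x,L,t)=\mu u-\nu v(x,L,t) & x\in\R,\ t>0,\\
v(x,0,t)=0 & x\in\R,\ t>0.
\end{cases}
\end{equation}
His standing assumptions for the study of propagation, which we keep throughout,
are \eqref{kpp} and
\begin{equation}\label{hyp}
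r:=f'(0)>d\Bigl(\frac{\pi}{2L}\Bigr)^2,\qquad
g(s):=\frac{f(s)}{s}\ \text{ is nonincreasing for } s>0.
\end{equation}
The invading state is $\bV(y):=\bigl(\frac\nu\mu V(L),V(y)\bigr)$, where $V$ is
the unique positive solution (see Proposition~\ref{pr:steady}) of
\begin{equation}\label{ode}
-dV''=f(V)\ \text{ in }(0,L),\qquad V(0)=0,\qquad V'(L)=0 .
\end{equation}

\begin{definition}\label{def}
A number $c^*>0$ is the \emph{asymptotic speed of propagation} of \eqref{strip}
if every solution $\bu=(u,v)$ whose initial datum is continuous, nonnegative,
compactly supported and not identically zero satisfies
\begin{align}
\lim_{t\to+\infty}\ \sup_{|x|\ge ct,\ 0\le y\le L}|\bu(x,y,t)|&=0
&&\text{for all } c>c^*,\label{outer}\\
\lim_{t\to+\infty}\ \sup_{|x|\le ct,\ 0\le y\le L}|\bu(x,y,t)-\bV(y)|&=0
&&\text{for all } 0<c<c^*.\label{inner}
\end{align}
\end{definition}

Our purpose is to give a simpler proof of the main result of \cite{T}, which is
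the following theorem, apart from the estimate \eqref{rate}.

\begin{theorem}\label{main}
Problem \eqref{strip} has an asymptotic speed of propagation
$c^*=c^*_L(D,d,\mu,\nu)$. Moreover:
\begin{itemize}
\item[(i)] $c^*$ is strictly increasing in $D$;
\item[(ii)] the limits $\ell_0=\lim_{D\to0}c^*$ and
$\ell_\infty=\lim_{D\to+\infty}c^*/\sqrt D$ exist and are positive and finite;
\item[(iii)] $c^*_L\to c^*_\infty$ as $L\to+\infty$, the other parameters being
fixed. More precisely,
\begin{equation}\label{rate}
\Bigl(1-\frac{d\pi^2}{rL^2}\Bigr)c^*_\infty\le c^*_L\le c^*_\infty .
\end{equation}
\end{itemize}
\end{theorem}

In \cite{T} the speed is the first value of $c$ at which certain plane curves
become tangent, and several configurations have to be discussed. The lower bound
uses complex exponents, Rouch\'e's theorem and a comparison principle for
truncated subsolutions, following \cite{BRR}. The convergence \eqref{inner} uses
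a Liouville-type argument and a lemma from \cite{RTV}, and each limit requires its
own asymptotic analysis. For related systems, Giletti, Monsaingeon and Zhou
\cite{GMZ} and Bogosel, Giletti and Tellini \cite{BGT} replaced the curves by the
formula $c^*=\min_{\alpha>0}\lambda(\alpha)/\alpha$, where $\lambda(\alpha)$ is a
principal eigenvalue given by the Krein--Rutman theorem. In \cite{BGT} the
dependence on the parameters is then studied with a Rayleigh quotient. Their lower
bound still rests on complex exponents. Zhang \cite{Z} obtained the same formula
in the strip, for a reaction term periodic in $x$, from the theory of spreading
speeds for monotone dynamical systems.

We also use this formula, with $\lambda$ defined by one monotone scalar equation.
The main simplification is in the lower bound. From a real exponential solution
of the linearized system we subtract two neighboring ones, which cut off its two
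tails. The result carries a small lower bound over a distance $c^*T$ in a time
$T$, and this step can be repeated. Two barriers independent of $x$ then give
\eqref{inner}. Neither spectral theory nor parabolic compactness is needed.

Several ingredients have precedents. The iteration of a fixed time step goes back
to Weinberger \cite{W}. Lower solutions made of one positive and two negative
exponentials were used by Xu, Li and Ruan \cite{XLR} for a scalar nonlocal
equation. The control of both tails through the differentiability of $\lambda$ is
the mechanism of the lower bound in the G\"artner--Ellis theorem
\cite[Section 2.3]{DZ}. The first-contact argument of Section~\ref{sec2} and the
time map of Section~\ref{sec3} are classical, and appear in \cite{BRR} and
\cite{T} respectively. No result of \cite{T} is used. We take for granted the
solvability of the Cauchy problem, which Definition~\ref{def} presupposes, and the
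scalar strong maximum principle and Hopf lemma \cite[Chapter 3]{PW}. For part
(iii) we also use the facts from \cite{BRR} stated in Section~\ref{sec8}.

Section~\ref{sec2} contains the comparison principle, and Section~\ref{sec3} the
steady state and the barriers. In Section~\ref{sec4} we define $c^*$ and prove
\eqref{outer}. Section~\ref{sec5} contains the main step, from which \eqref{inner}
is deduced in Section~\ref{sec6}. Parts (i) and (ii) are proved in
Section~\ref{sec7}, and part (iii) in Section~\ref{sec8}.

\section{Preliminary results}\label{sec2}

Inequalities between pairs are meant componentwise. A \emph{profile} is a pair
formed by a number and a function of $y\in[0,L]$. We shall use the profiles
\[
\Theta(y):=(1,y),\qquad \Xi(y):=\Bigl(\frac\nu\mu(1+L),\,1+y\Bigr).
\]
We set $g(0)=r$, so that $g$ is continuous on $[0,+\infty)$, and $f(s)=0$ for
$s<0$.

Solutions of \eqref{strip} are nonnegative, bounded on bounded time intervals,
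classical for $t>0$ and continuous up to $t=0$. At the points $(x,0,0)$ where the
datum does not match the Dirichlet condition, $v$ is only upper semicontinuous.
Supersolutions and subsolutions satisfy \eqref{strip} with $\ge$ and $\le$ in
place of $=$. For a subsolution, the second inequality is required only where its
second component is positive. The \emph{linearized system} is \eqref{strip} with
$rv$ in place of $f(v)$. Since $f(s)\le rs$ for $s\ge0$, its nonnegative solutions
are supersolutions of \eqref{strip}.

All our comparisons reduce to the following inequalities for a pair $\bw=(p,q)$:
\begin{equation}\label{ineq}
\begin{cases}
p_t-Dp_{xx}\le\nu q(x,L,t)-\mu p,\\
q_t-d\Delta q\le rq\qquad\text{wherever } q>0,\\
dq_y(x,L,t)\le\mu p-\nu q(x,L,t),\\
q(x,0,t)\le0 .
\end{cases}
\end{equation}
They hold if $\bw$ is a subsolution of \eqref{strip} minus a nonnegative
supersolution, because $f(s)-f(s')\le g(s')(s-s')\le r(s-s')$ for $s>s'\ge0$.

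\begin{proposition}\label{pr:comp}
Set $K:=1+\max\{D,d+r\}$. Let $\bw$ be upper semicontinuous on
$\overline\Omega\times[0,T]$ and satisfy \eqref{ineq} classically for $t>0$.
Assume that $\bw\le M\Xi$ for some $M>0$. If $\bw(x,\cdot,0)\le0$ for
$|x-x_0|\le R$, then
\[
\bw(x_0,y,t)\le 3Me^{Kt-R}\,\Xi(y)\qquad\text{for } 0\le y\le L,\ 0\le t\le T.
\]
In particular, if $\bw\le0$ everywhere at $t=0$, then $\bw\le0$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
The pair $B:=3Me^{Kt-R}\cosh(x-x_0)\,\Xi(y)$ satisfies the first three equations
of the linearized system with $>$ in place of $=$. We show that $Z:=B-\bw$ is
positive for $|x-x_0|\le R$. This is true at $t=0$ and at $|x-x_0|=R$, and
$Z_2>0$ at $y=0$. If it fails somewhere, there is a first time $t_1>0$ at which a
component of $Z$ vanishes, and $Z\ge0$ up to that time. At the point of contact
one of the following holds:
\[
\begin{array}{ll}
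Z_1=0: & 0\ge\partial_tZ_1-D\partial_{xx}Z_1>\nu Z_2(x,L,t_1)-\mu Z_1\ge0;\\[2pt]
Z_2=0,\ 0<y<L: & q>0,\ \text{ so }\ 0\ge\partial_tZ_2-d\Delta Z_2>rZ_2=0;\\[2pt]
Z_2=0,\ y=L: & 0\ge d\,\partial_yZ_2>\mu Z_1-\nu Z_2\ge0 .
\end{array}
\]
Each case is impossible. The last assertion follows by letting $R\to+\infty$.
\end{proof}

\begin{proposition}\label{pr:pos}
Let $\bu$ be a solution of \eqref{strip} with nonzero datum. For every $a>0$ there
is $\eps>0$ such that $\bu(x,\cdot,1)\ge\eps\Theta$ for $|x|\le a$.
\end{proposition}

\begin{proof}
If $v$ vanished at a point of $\Omega$ at a time $t_1>0$, the strong maximum
principle would give $v\equiv0$ for $0<t\le t_1$. The third equation would then
give $u\equiv0$ for these times, and the datum would be zero. So $v>0$ in $\Omega$
for $t>0$. By the Hopf lemma, $v_y(x,0,1)>0$. Also $v(x,L,1)>0$, since otherwise
the Hopf lemma would give $0>dv_y(x,L,1)=\mu u(x,1)$. Finally $u(x,1)>0$, since at
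a zero of $u$ we would have $0\ge u_t-Du_{xx}=\nu v(x,L,1)$. Thus $u(x,1)$ and
$v(x,y,1)/y$ are continuous and positive on $\R$ and $\overline\Omega$
respectively.
\end{proof}

\section{Steady state and long time behavior}\label{sec3}

For $\rho>0$, let $V_\rho$ be the solution of $-dV_\rho''=f(V_\rho)$ with
$V_\rho(L)=\rho$ and $V_\rho'(L)=0$.

\begin{proposition}\label{pr:steady}
Problem \eqref{ode} has exactly one solution $V$ that is positive in $(0,L]$, and
$\rho^*:=V(L)\in(0,1)$. Moreover, $V_\rho(0)<0$ if $0<\rho<\rho^*$, while
$V_\rho>0$ on $[0,L]$ if $\rho^*<\rho<1$.
\end{proposition}

\begin{proof}
If $\rho\ge1$, then $V_\rho\ge\rho$, so $V_\rho$ does not solve \eqref{ode}. If
$0<\rho<1$, then $V_\rho$ is concave. To the left of $L$ it reaches $0$ at some
distance $\ell(\rho)$ from $L$, and is affine and negative beyond that point. The
identity $\frac d2(V_\rho')^2=\int_{V_\rho}^\rho f$ gives
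\[
\ell(\rho)=\int_0^1\Bigl(\frac2d\int_\xi^1g(\rho\zeta)\,\zeta\,d\zeta\Bigr)^{-1/2}d\xi .
\]
This expression is continuous on $[0,1)$, and
$\ell(0)=\frac\pi2\sqrt{d/r}<L$ by \eqref{hyp}. For $\rho$ close to $1$ we have
$\ell(\rho)>L$, because $V_\rho\to V_1\equiv1$ uniformly on $[0,L]$ as $\rho\to1$.

It remains to see that $\ell$ is strictly increasing, for then $\rho^*$ is the
unique root of $\ell(\rho)=L$. If $0<\rho_1<\rho_2<1$, then
$g(\rho_1\zeta)\ge g(\rho_2\zeta)$. Equality for all $\zeta\in(0,1]$ would give
$g(\rho_2)=g\bigl(\rho_2(\rho_1/\rho_2)^n\bigr)\to r$ as $n\to\infty$, against
\eqref{kpp}. Hence $\ell(\rho_1)<\ell(\rho_2)$.
\end{proof}

\begin{proposition}\label{pr:bar}
For every $\omega>0$ there are $\eta>0$ and smooth profiles
$\Psi^\pm=(P^\pm,\psi^\pm)$, of class $C^2$, with
\[
|\Psi^\pm-\bV|\le\omega\ \text{ on }[0,L],\qquad P^\pm>0,\qquad
\psi^-(0)<0<\min_{[0,L]}\psi^+,
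\]
such that, for every $N>0$, the pairs
\[
\bz^+:=(1+Ne^{-\eta t})\,\Psi^+,\qquad \bz^-:=(1+Ne^{-\eta t})^{-1}\,\Psi^-
\]
are respectively a supersolution and a subsolution of \eqref{strip}.
\end{proposition}

\begin{proof}
For $(\rho,\tau)$ near $(\rho^*,0)$, define a profile $\Psi_{\rho,\tau}=(P,\psi)$ by
\[
P=\frac{\nu\rho}{\mu+\tau},\qquad -d\psi''=f(\psi)-\tau\psi,\qquad
\psi(L)=\rho,\qquad d\psi'(L)=-\tau P .
\]
It depends continuously on $(\rho,\tau)$, and
$\Psi_{\rho,0}=(\nu\rho/\mu,V_\rho)$. Choose $\rho^-<\rho^*<\rho^+$ close to
$\rho^*$, and then $\eta>0$ small. By Proposition~\ref{pr:steady}, the profiles
$\Psi^+:=\Psi_{\rho^+,-\eta}$ and $\Psi^-:=\Psi_{\rho^-,\eta}$ satisfy the
required bounds.

Since $\nu\psi(L)-\mu P=\tau P$, any pair $(z_1,z_2)=\theta(t)\Psi_{\rho,\tau}$
with $\theta>0$ satisfies the third equation of \eqref{strip}, together with
\begin{align*}
\partial_tz_1-\nu z_2(L,t)+\mu z_1&=(\theta'-\tau\theta)P,\\
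\partial_tz_2-d\,\partial_{yy}z_2-f(z_2)&=(\theta'-\tau\theta)\psi
+\theta\psi\,\bigl(g(\psi)-g(\theta\psi)\bigr)\qquad\text{where }\psi>0 .
\end{align*}
For $\bz^+$ we have $\theta>1$ and $\theta'-\tau\theta=\eta$, so both right-hand
sides are positive. For $\bz^-$ we have $\theta<1$ and
$\theta'-\tau\theta=-\eta\theta^2$, so both are negative.
\end{proof}

A bounded datum lies below $\bz^+(\cdot,0)$ for large $N$, and then $\bu\le\bz^+$
by Proposition~\ref{pr:comp}. As $\omega$ is arbitrary, we obtain, for each
component,
\begin{equation}\label{above}
\limsup_{t\to+\infty}\ \sup_{\overline\Omega}\,\bigl(\bu(\cdot,t)-\bV\bigr)\le0 .
\end{equation}

\section{Exponential supersolutions}\label{sec4}

For $k>-\pi^2/L^2$, let $\phi_k$ solve $\phi_k''=k\phi_k$ with $\phi_k(0)=0$ and
$\phi_k(L)=1$. Thus
\[
\phi_k(y)=\frac{\sinh(\sqrt k\,y)}{\sinh(\sqrt k\,L)},\qquad
m(k):=\phi_k'(L)=\sqrt k\,\coth(\sqrt k\,L),
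\]
with the usual meaning for $k\le0$. The ratio $\phi_k(y)/y$ lies between two
positive constants. The function $m$ is smooth in $(k,L)$, and Green's identity
$m(k)-m(\tilde k)=(k-\tilde k)\int_0^L\phi_k\phi_{\tilde k}$ shows that $m'>0$. Its
range is $\R$, and it vanishes at $k_0:=-\pi^2/(4L^2)$. Therefore, on the
half-line $I:=\{k>-\pi^2/L^2:\ \nu+dm(k)>0\}$, the function
\[
\chi(k):=\mu-\frac{\mu\nu}{\nu+dm(k)}
\]
has positive derivative and range $(-\infty,\mu)$, and $\chi(k_0)=0$.

It follows that $k\mapsto dk+\chi(k)$ is an increasing diffeomorphism from $I$
onto $\R$. So, for $A,B\ge0$, there is a unique $k\in I$ at which the following
two expressions agree, and we call $\Lambda(A,B)$ their common value:
\begin{equation}\label{Lambda}
\Lambda(A,B):=A+r+dk=B-\chi(k).
\end{equation}
This $k$ is strictly increasing in $B-A$ and, by the implicit function theorem,
smooth in $(B-A,L)$. Hence $\Lambda$ is smooth in $(A,B,L)$. The first expression
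shows that it is strictly increasing in $B$, and the second that it is strictly
increasing in $A$. For $A=B=0$ we have $k<k_0$, because $r+dk_0>0$ by
\eqref{hyp}, and so $\Lambda(0,0)=-\chi(k)>0$. Consequently
\[
\Lambda(A,B)\ge\max\bigl\{\Lambda(0,0),\ A+r-d\pi^2/L^2,\ B-\mu\bigr\}>0 .
\]
By these bounds, for $a,b\ge0$ not both zero, the minimum
\begin{equation}\label{C}
\cC(a,b):=\min_{\alpha>0}\frac{\Lambda(a\alpha^2,b\alpha^2)}{\alpha}
\end{equation}
is attained and positive, since the quotient tends to $+\infty$ at both ends. We
define
\[
\lambda(\alpha):=\Lambda(d\alpha^2,D\alpha^2),\qquad
c^*:=\cC(d,D)=\min_{\alpha>0}\frac{\lambda(\alpha)}{\alpha},
\]
and we denote by $\alpha^*$ the smallest point where this minimum is attained.

Given $\alpha>0$, take $k$ from \eqref{Lambda} with $A=d\alpha^2$, $B=D\alpha^2$,
and put $P:=(\nu+dm(k))/\mu>0$. Then
\begin{equation}\label{rel}
(\lambda(\alpha)-D\alpha^2+\mu)P=\nu,\qquad
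\lambda(\alpha)-d\alpha^2-dk=r,\qquad dm(k)=\mu P-\nu .
\end{equation}
These relations say that
\begin{equation}\label{exp}
e^{\lambda(\alpha)t-\alpha x}\,\Phi_\alpha(y),\qquad \Phi_\alpha:=(P,\phi_k),
\end{equation}
solves the linearized system. Note that $\Phi_\alpha$ lies between two positive
multiples of $\Theta$.

\begin{proposition}\label{pr:outer}
Every solution of \eqref{strip} with compactly supported datum satisfies
\eqref{outer}.
\end{proposition}

\begin{proof}
Let $c>c^*$. Construct \eqref{exp}, with $\alpha=\alpha^*$, in a slightly wider
strip $\R\times(-\delta,L)$. Since $\Lambda$ is continuous with respect to the
width, its growth rate $\tilde\lambda$ is less than $c\alpha^*$ for small
$\delta>0$. Its restriction to $\overline\Omega$ is a supersolution of
\eqref{strip} that is positive up to $y=0$, so a multiple of it lies above the
datum. The same is true of its reflection in $x$. Proposition~\ref{pr:comp} gives
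$|\bu|\le Ce^{\tilde\lambda t-\alpha^*|x|}$ for some constant $C$, and
\eqref{outer} follows.
\end{proof}

\section{A subsolution made of three exponentials}\label{sec5}

In the variable $z=x-c^*t$, the solution \eqref{exp} reads
$e^{\gamma(\alpha)t-\alpha z}\Phi_\alpha$, where
$\gamma(\alpha):=\lambda(\alpha)-c^*\alpha$. The function $\gamma$ is smooth and
nonnegative, and by the choice of $\alpha^*$,
\begin{equation}\label{gamma}
\gamma>0\ \text{ in }(0,\alpha^*),\qquad \gamma(\alpha^*)=\gamma'(\alpha^*)=0 .
\end{equation}
Thus an exponent slightly below $\alpha^*$ produces growth along $x=c^*t$. The
vanishing of $\gamma'(\alpha^*)$ allows us to localize this growth, starting from
an interval that is short compared with the distance traveled.

\begin{proposition}\label{pr:step}
For every $\sigma>0$ there are $T>0$, $R\in(0,\sigma T)$ and $\eps_0>0$ with the
following property. If $\bu$ is a solution of \eqref{strip}, $t_0>0$,
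$0<\eps\le\eps_0$ and
\[
\bu(x,\cdot,t_0)\ge\eps\Theta\qquad\text{for } x_0\le x\le x_0+R,
\]
then $\bu(x_0+c^*T,\cdot,t_0+T)\ge\eps\Theta$.
\end{proposition}

\begin{proof}
By \eqref{gamma} we can fix $\delta\in(0,\alpha^*/2)$ with
$\gamma(\alpha^*-2\delta)<\sigma\delta$. For $j=0,1,2$, put
$\alpha_j:=\alpha^*-j\delta$ and $\gamma_j:=\gamma(\alpha_j)$, so that
\[
\gamma_0=0,\qquad \gamma_1>0,\qquad 0<\gamma_2<\sigma\delta .
\]
Choose positive multiples $\Phi^j$ of the profiles $\Phi_{\alpha_j}$ and a number
$\kappa>0$ such that
\[
\kappa\Theta\le\Phi^1\le\Theta,\qquad
\Theta\le\Phi^j\le\kappa^{-1}\Theta\quad\text{for } j=0,2 .
\]
Take $T>0$ so large that $\kappa e^{\gamma_1T}-2\kappa^{-1}\ge e$, and set
$R:=\gamma_2T/\delta\in(0,\sigma T)$. With $z=x-c^*t$, the pair
\[
W:=e^{-\alpha_1z}\Bigl(e^{\gamma_1t}\,\Phi^1-e^{-\delta z}\,\Phi^0
-e^{\gamma_2t+\delta(z-R)}\,\Phi^2\Bigr)
\]
is a linear combination of the solutions \eqref{exp} with exponents
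$\alpha_1,\alpha_0,\alpha_2$. So it solves the linearized system. It has three
further properties.
\begin{itemize}
\item[(a)] At $t=0$ we have $W\le\Theta$ for $0\le x\le R$, and $W\le0$ elsewhere.
Indeed, the second term dominates the first for $x\le0$, and the third does so for
$x\ge R$.
\item[(b)] There is $M>0$ such that $W\le M\Theta$ for $0\le t\le T$, because
$e^{-\alpha_1z}(e^{\gamma_1T}-e^{-\delta z})$ is bounded above on $\R$.
\item[(c)] $W(c^*T,\cdot,T)=e^{\gamma_1T}\Phi^1-\Phi^0-\Phi^2\ge e\,\Theta$.
\end{itemize}
Finally, choose $\eps_0>0$ such that $g\ge r-1/T$ on $[0,\eps_0ML]$.

Translate $\bu$ so that $x_0=0$ and $t_0=0$, and consider
\[
\bw=(p,q):=\eps W-e^{t/T}\bu,\qquad 0\le t\le T.
\]
By (a), $\bw\le0$ at $t=0$, and by (b), $\bw$ is bounded above. The last two lines
of \eqref{ineq} hold with equality, and the first holds because $u\ge0$. Where
$q>0$ we have $v<\eps W_2\le\eps_0ML$, and therefore
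\[
q_t-d\Delta q=r\eps W_2-e^{t/T}\Bigl(g(v)+\frac1T\Bigr)v\le rq .
\]
Proposition~\ref{pr:comp} gives $\bw\le0$. By (c),
$\bu(c^*T,\cdot,T)\ge e^{-1}\eps W(c^*T,\cdot,T)\ge\eps\Theta$.
\end{proof}

\section{Asymptotic speed of propagation}\label{sec6}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
By Proposition~\ref{pr:outer} and \eqref{above}, only the lower bound in
\eqref{inner} remains. Fix $0<c<c^*$, put $\sigma:=(c^*-c)/2$, and take
$T,R,\eps_0$ from Proposition~\ref{pr:step}. Set
\[
t_n:=1+nT,\qquad a_n:=c^*T+n(c^*T-R)\ge c^*T+(c+\sigma)nT .
\]
We claim that, for some $\eps\in(0,\eps_0]$ and all $n\ge0$,
\begin{equation}\label{persist}
\bu(x,\cdot,t_n)\ge\eps\Theta\qquad\text{for } |x|\le a_n .
\end{equation}
Proposition~\ref{pr:pos} provides $\eps$ such that this holds for $n=0$. Assume it
holds for $n$, and let $0\le x\le a_{n+1}$. Then $x_0:=x-c^*T$ satisfies
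$[x_0,x_0+R]\subset[-a_n,a_n]$, so Proposition~\ref{pr:step} gives
$\bu(x,\cdot,t_{n+1})\ge\eps\Theta$. For negative $x$, apply the same argument to
the solution $\bu(-x,y,t)$. This proves the claim.

Let now $\omega>0$, and take $\bz^-$ from Proposition~\ref{pr:bar}. Since
$\psi^-(0)<0$, we can choose $N$ so large that $\bz^-(\cdot,0)\le\eps\Theta$. Fix
$M>0$ such that $\bz^-\le M\Xi$ for all positive times. For large $t$, choose $n$
such that $s:=t-t_n\in[\sqrt t,\sqrt t+T)$. Then
\[
R_t:=a_n-ct\ge(c+\sigma)(t-1-s)-ct=\sigma t-O(\sqrt t).
\]
If $|x_0|\le ct$, then \eqref{persist} gives $\bz^-(\cdot,0)\le\bu(x,\cdot,t_n)$
for $|x-x_0|\le R_t$. Applying Proposition~\ref{pr:comp} to
$\bz^--\bu(\cdot,\cdot,t_n+\cdot)$, we find
\[
\bu(x_0,y,t)\ge\bz^-(y,s)-3Me^{Ks-R_t}\,\Xi(y)
\qquad\text{for } |x_0|\le ct,\ 0\le y\le L .
\]
As $t\to+\infty$, we have $s\to+\infty$ and $Ks-R_t\to-\infty$. So the right-hand
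side converges uniformly to $\Psi^-$, which is within $\omega$ of $\bV$. Since
$\omega$ is arbitrary, \eqref{inner} follows.
\end{proof}

\section{Small and large diffusion on the road}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
The function $\Lambda$ does not depend on $D$ and is strictly increasing in each
variable. As the minimum in \eqref{C} is attained, $\cC$ is also strictly
increasing in each variable. Since $c^*=\cC(d,D)$, this proves (i).

Replacing $\alpha$ by $\alpha/\sqrt D$ in \eqref{C}, we get
$c^*/\sqrt D=\cC(d/D,1)$. By monotonicity, both limits in (ii) are infima over
$D>0$. Exchanging the infimum over $D$ with the one over $\alpha$, and using the
continuity of $\Lambda$, we obtain
\[
\ell_0=\inf_{D>0}\cC(d,D)=\cC(d,0),\qquad
\ell_\infty=\inf_{D>0}\cC(d/D,1)=\cC(0,1).
\]
Both numbers are positive and finite, as observed after \eqref{C}.
\end{proof}

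\section{Limit for wide strips}\label{sec8}

We need two facts about the half-plane problem \eqref{half}. They are stated in
\cite{BRR} after a reflection in $y$ and a rescaling of time that makes $\nu=1$.
\begin{itemize}
\item[(H1)] \cite[Propositions 3.1 and 3.2]{BRR} Every nonnegative, bounded and
continuous datum gives a unique nonnegative bounded solution. A subsolution
bounded above and a supersolution bounded below that are ordered at $t=0$ remain
ordered.
\item[(H2)] \cite[Theorem 1.1(i)]{BRR} If the datum is also nonzero and compactly
supported, the first component $u_\infty$ of the solution satisfies
$u_\infty(ct,t)\to0$ for $c>c^*_\infty$, and
$\liminf_{t\to+\infty}u_\infty(ct,t)>0$ for $0<c<c^*_\infty$.
\end{itemize}
The second fact only serves to identify the number $c^*_\infty$ in the statement.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $\bu$ and $\bu_\infty$ solve \eqref{strip} and \eqref{half} with the same
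datum $(u_0,0)$, where $u_0\not\equiv0$ is continuous, nonnegative and compactly
supported. The restriction of $\bu_\infty$ to the strip is a supersolution of
\eqref{strip}, so $u\le u_\infty$ by Proposition~\ref{pr:comp}. With \eqref{inner}
and (H2), this gives $c^*_L\le c^*_\infty$.

For the other inequality, let $k$ and $P$ be as in \eqref{rel} with
$\alpha=\alpha^*$, and set
\[
\beta:=\sqrt{k+\pi^2/L^2},\qquad
\hat\lambda:=\lambda(\alpha^*)+d\pi^2/L^2=d(\alpha^*)^2+r+d\beta^2>r .
\]
We have $m(k)\le\beta$. Indeed, $m(k)<0$ for $k<k_0$. For $k_0\le k\le0$ we have
$m(k)\le m(0)=1/L<\beta$. For $k>0$ we have
$m(k)^2=k+k/\sinh^2(\sqrt k\,L)\le k+1/L^2$. Hence, by \eqref{rel},
\[
(\hat\lambda-D(\alpha^*)^2+\mu)P\ge\nu,\qquad
\hat\lambda-d(\alpha^*)^2-d\beta^2=r,\qquad d\beta\ge\mu P-\nu .
\]
This means that every positive multiple of
$e^{\hat\lambda t-\alpha^*x}\bigl(P,e^{\beta(y-L)}\bigr)$ is a supersolution of
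\eqref{half}. By (H1), one of them lies above $\bu_\infty$, and (H2) then gives
$c^*_\infty\le\hat\lambda/\alpha^*$. Therefore
\[
c^*_L=\frac{\lambda(\alpha^*)}{\alpha^*}
=\Bigl(1-\frac{d\pi^2}{\hat\lambda L^2}\Bigr)\frac{\hat\lambda}{\alpha^*}
\ge\Bigl(1-\frac{d\pi^2}{\hat\lambda L^2}\Bigr)c^*_\infty
\ge\Bigl(1-\frac{d\pi^2}{rL^2}\Bigr)c^*_\infty ,
\]
where the first inequality uses that the factor in parentheses equals
$\lambda(\alpha^*)/\hat\lambda>0$. This proves \eqref{rate} and completes the
proof of Theorem~\ref{main}.
\end{proof}

\end{document}
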